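\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}{\operatorname{op}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\allowdisplaybreaks[1]

\begin{document}
\title{Quantitative Stable CLTs with Optimal Dependence on the Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
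\maketitle

\begin{abstract}
We determine how the error in the stable central limit theorem depends on the dimension. For $\alpha\in(1,2)$, we prove a $1$-Wasserstein bound for $\alpha$-stable laws on a separable Hilbert space, with no symmetry or non-degeneracy assumption. The spectral measure enters only through the eigenvalues of its second moment operator $\Lambda$, and for Pareto summands the bound is attained for every $\Lambda$. In $\R^d$, the worst-case error is of exact order $(\sqrt{d\wedge n}/n)^{2/\alpha-1}$. In infinite dimension, the rate $n^{1-2/\alpha}$ holds for all spectral measures with a given $\Lambda$ if and only if $\tr\Lambda^{2-2/\alpha}<\infty$. For every $\alpha\in(0,2)$ and for strictly stable laws in isotropic position, the worst-case total variation error is of exact order $\min\{1,\sqrt d\,(d/n)^{2/\alpha-1}+d/n\}$, so that the critical sample size is $d^{(4-\alpha)/(4-2\alpha)}$. The proofs rest on a conditional integration by parts in a LePage series, which also yields dimension-free Stein factors.

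\medskip\noindent
Keywords: stable laws, Stein's method, high dimension, Wasserstein distance, total variation distance, LePage series. MSC 2020: 60E07; 60F05; 60B12.
\end{abstract}

\section{Introduction}
\subsection{Overview and main results}
Stein's method gives a precise account of the role of the dimension in the central limit theorem (CLT). For instance, if an isotropic law on $\R^d$ has Poincar\'e constant $C_p$, its normalized sums lie within $\sqrt{d(C_p-1)/n}$ of the Gaussian law in $2$-Wasserstein distance \cite{CFP}. No comparable result seems to be known for general stable limits. Arras \cite[Theorems 1.4 and 1.5]{Arras} obtained the $1$-Wasserstein rate $n^{1-2/\alpha}$ for every non-degenerate symmetric $\alpha$-stable law on $\R^d$ with $\alpha\in(1,2)$, and for certain infinitely divisible summands. His constant involves the $L^1$-norm of the gradient of the stable density. Its dependence on the dimension and on the spectral measure is not specified, and the infinite dimensional setting is left for future work. These bounds therefore do not say how many summands are needed in dimension $d$, or what becomes of the rate when $d=\infty$. We answer both questions, with matching upper and lower bounds.

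Let $H$ be a separable real Hilbert space, let $\alpha\in(0,2)$ and let $\sigma\neq\delta_0$ be a probability measure on the closed unit ball of $H$. Set
\[
\bar\theta=\int\theta\,\sigma(d\theta),\qquad \Lambda=\int\theta\otimes\theta\,\sigma(d\theta).
\]
The eigenvalues $(\lambda_j)_j$ of $\Lambda$ have sum at most $1$. For $0\le a<b\le\infty$, let $\nu_{a,b}$ be the image of $\mathbf 1_{(a,b]}(r)\,\alpha r^{-1-\alpha}dr\,\sigma(d\theta)$ under $(r,\theta)\mapsto r\theta$, and let $\nu=\nu_{0,\infty}$. The probability measure $\nu_{1,\infty}$ is the \emph{Pareto law} associated with $\sigma$. Let $(Z_t)_{t\ge0}$ be the strictly stable L\'evy process with L\'evy measure $\nu$, and let $Z=Z_1$. It is centered if $\alpha>1$ and driftless if $\alpha<1$. If $\alpha=1$, we always assume that $\bar\theta=0$, and the jumps with $r\le1$ are compensated. Up to a scale factor, every centered $\alpha$-stable law on $H$ with $\alpha\in(1,2)$ is obtained from some $\sigma$ carried by the unit sphere.

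\begin{defi}
A signed measure $\eta$ on $H$ is \emph{$K$-dominated} if, for all $v\in H$,
\[
\int\langle x,v\rangle^2(1+|x|^2)\,|\eta|(dx)\le K\langle\Lambda v,v\rangle .
\]
\end{defi}

For $\alpha\in(1,2)$, the rate of convergence is governed by the functions
\begin{equation}\label{eq:rho}
\rho(u)=\Big(\sum_j\min\big\{u\lambda_j,(u\lambda_j)^{2-2/\alpha}\big\}\Big)^{1/2},\qquad \tilde\rho(u)=\min(1,\sqrt u)\,\rho(u),\qquad u>0.
\end{equation}

\begin{thm}\label{thm:W}
Let $\alpha\in(1,2)$ and $K\ge1$. Let $R\ge0$ and $\theta\sim\sigma$ be such that, almost surely,
\begin{equation}\label{eq:tail}
\big|r^\alpha\,\PP(R>r\mid\theta)-1\big|\le\varepsilon(r),\qquad r\ge1,
\end{equation}
for a non-increasing function $\varepsilon\le K$. Let $X$ be a random vector whose law differs from that of $R\theta$ by a $K$-dominated signed measure. Let $(X_k)$ be independent copies of $X$ and let $S_n=n^{-1/\alpha}\sum_{k\le n}(X_k-\E X)$. Then, for all $n\ge1$,
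\begin{equation}\label{eq:W}
W_1(S_n,Z)\le \frac{C}{n^{1/\alpha}}\Big(\rho(n)+\int_1^\infty\varepsilon(r)\,\tilde\rho(nr^{-\alpha})\,dr\Big),
\end{equation}
where $C$ depends only on $\alpha$ and $K$.
\end{thm}

The right-hand side of \eqref{eq:W} tends to $0$ whenever $\varepsilon$ vanishes at infinity. Condition \eqref{eq:tail} is the usual second order tail condition, and the dominated perturbation allows for mass in directions which are not charged by $\sigma$. The first term of \eqref{eq:W} is optimal for every spectrum and all large $n$.

\begin{thm}\label{thm:Wlow}
Let $\alpha\in(1,2)$, let $(e_j)$ be orthonormal and let $\lambda_j\ge0$ have sum $1$. Let $\sigma=\frac12\sum_j\lambda_j(\delta_{e_j}+\delta_{-e_j})$ and let $X$ have the Pareto law. Then
\[
W_1(S_n,Z)\ge c\,n^{-1/\alpha}\rho(n),\qquad n\ge n_0,
\]
where $c>0$ and $n_0$ depend only on $\alpha$.
\end{thm}

\begin{cor}\label{cor:W}
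In the setting of Theorem \ref{thm:W}, assume that $\int_1^\infty r^{1-\alpha}\varepsilon(r)\,dr\le K$. Then $W_1(S_n,Z)\le Cn^{-1/\alpha}\rho(n)$. In particular:
\begin{itemize}
\item[(i)] If $H=\R^d$, then
\[
W_1(S_n,Z)\le C\Big(\frac{\sqrt{d\wedge n}}{n}\Big)^{2/\alpha-1}.
\]
For all $d\ge1$ and all $n\ge n_0$, this order is attained by some $\sigma$ with Pareto summands.
\item[(ii)] In any dimension, $W_1(S_n,Z)\le C(\tr\Lambda^{2-2/\alpha})^{1/2}\,n^{1-2/\alpha}$. Conversely, if $\tr\Lambda=1$ and $\tr\Lambda^{2-2/\alpha}=\infty$, then $n^{2/\alpha-1}W_1(S_n,Z)\to\infty$ for some $\sigma$ with second moment operator $\Lambda$ and Pareto summands.
\end{itemize}
\end{cor}

Thus the rate $n^{1-2/\alpha}$ given by Stein's method and the rate $n^{1/2-1/\alpha}$ given by coupling are the two ends, $d=1$ and $d\ge n$, of a single sharp formula. The proofs of Theorem \ref{thm:W} and Corollary \ref{cor:W} are in Section \ref{sec:W}.

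Next, we consider the total variation distance, for every $\alpha\in(0,2)$. This distance is affine invariant. If $H=\R^d$ and $\Lambda$ is invertible, the map $x\mapsto(\kappa\Lambda)^{-1/2}x$, with $\kappa=\operatorname{ess\,sup}\langle\Lambda^{-1}\theta,\theta\rangle\ge d$, reduces matters to the case $\Lambda=\kappa^{-1}I$. Moreover, every non-degenerate stable law has a linear image with an isotropic spectral measure on the sphere, that is, with $\kappa=d$ (Lemma \ref{lem:lewis}). Set $m_r=\frac{\alpha}{\alpha-1}r^{1-\alpha}\bar\theta$ if $\alpha\ne1$, and $m_r=0$ if $\alpha=1$.

\begin{thm}\label{thm:TV}
Let $\alpha\in(0,2)$, $H=\R^d$ and $\Lambda=\kappa^{-1}I$. Let $X$ have law $\nu_{r_0,\infty}+F_0$, where $1\le r_0\le K$ and $F_0$ is a $K$-dominated positive measure. Let $m=m_{r_0}+\int x\,F_0(dx)$, which is $\E X$ if $\alpha>1$, and let $S_n=n^{-1/\alpha}\sum_{k\le n}(X_k-m)$. Then, for all $n\ge1$,
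\begin{equation}\label{eq:TV}
d_{TV}(S_n,Z)\le C\Big(\sqrt d\,\Big(\frac\kappa n\Big)^{2/\alpha-1}+\frac\kappa n\Big),
\end{equation}
where $C$ depends only on $\alpha$ and $K$. Conversely, let $d\ge2$, let $\sigma$ be uniform on $\{\pm e_1,\dots,\pm e_d\}$, so that $\kappa=d$, and let $X$ have the Pareto law. Then, for all $n\ge1$,
\begin{equation}\label{eq:TVlow}
d_{TV}(S_n,Z)\ge c\,\min\Big\{1,\ \sqrt d\,\Big(\frac dn\Big)^{2/\alpha-1}+\frac dn\Big\},
\end{equation}
where $c>0$ depends only on $\alpha$.
\end{thm}

Consequently, Pareto sums converge in total variation, uniformly over isotropic spectral measures, if and only if
\[
n\big/d^{(4-\alpha)/(4-2\alpha)}\longrightarrow\infty .
\]
In the Cauchy case, the critical sample size is $d^{3/2}$. Inequality \eqref{eq:TV} is proved in Section \ref{sec:TV}, and the two lower bounds in Section \ref{sec:low}. Optimality is always meant in the worst case over $\sigma$: the error can be smaller for a particular spectral measure. We do not prove a lower bound for the integral term in \eqref{eq:W}.

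\subsection{Literature review on quantitative stable approximations}
In dimension one, the $1$-Wasserstein rate $n^{1-2/\alpha}$ was proved by Stein's method in \cite{Xu,CNX}. The multivariate method was developed in \cite{AH,CNXY,Arras}. The bounds of \cite{CNXY} rely on pointwise estimates of stable densities. As observed there, the constants in these estimates are exponential in $d$ in the rotationally invariant case, and their behavior for other spectral measures is left open. For independent coordinates, Dang and Zhu \cite{DZ} track the dimension in gradient estimates and in approximations by Pareto noise.

In total variation, Davydov and Nagaev \cite{DN} obtained a rate whose exponent deteriorates with $d$, and conjectured that it should not; see the account in \cite[Section 1.2]{Arras}. Li, Xu and Yang \cite{LXY} proved the rate $n^{-\min(2/\alpha-1,1)}$ for Pareto summands in fixed dimension, under regularity assumptions on the spectral measure. They also treat more general tails than Theorem \ref{thm:TV} does. For fixed $d$, \eqref{eq:TV} has this same exponent, and its main novelty is the optimal dependence on $d$. Truncations of the LePage series were studied in fixed dimension in \cite{BJP}. Recent rates in relative entropy, also in fixed dimension, are in \cite{CCWX}.

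In infinite dimension, rates of convergence to stable laws go back to the method of ideal metrics \cite{Zol,RR}. Coupling the summands one by one gives Wasserstein rates $n^{1/p-1/\alpha}$ with $p\le2$, as in \cite{JS} and \cite[Proposition 2.5]{CCWX}. We are not aware of an earlier bound which is sharp in terms of the dimension or of the spectrum of $\Lambda$. For Gaussian limits, see \cite{CFP,Bonis,FSWW}.

Our proofs borrow several ideas. We use the LePage series \cite{LWZ} with smooth multipliers, and we integrate by parts in the jump sizes, as in Bismut-type formulas (see \cite{KPP}). This reduces the problem to estimates for one random matrix $\Sigma$. Hilbert--Schmidt norms are used as in the Gaussian case \cite{CFP,Bonis}. The Lyapunov equation in Lemma \ref{lem:lyap} is the one behind the Wasserstein geometry of Gaussian measures \cite{Tak}. The leave-one-out argument in Lemma \ref{lem:loo} comes from ridge regression \cite{MR}, and Lemma \ref{lem:kac} uses the randomized Kaczmarz iteration \cite{SV}. The induction which ends Section \ref{sec:TV} is of the kind used in \cite{RY,LXY}.

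\subsection{Side results}
The same method identifies the Stein factor denoted by $C_{\alpha,d}$ in \cite[Proposition 2.2]{Arras}, and strengthens the operator norm there to the Hilbert--Schmidt norm. Let $P_tg(x)=\E g(x+Z_t)$.

\begin{thm}\label{thm:stein}
Let $\alpha\in(0,2)$, $H=\R^d$ and $\Lambda\succeq\lambda I$ with $\lambda>0$. Then, for all $g\in\mathcal C_b^\infty(\R^d,\R^k)$,
\begin{equation}\label{eq:grad}
\|\nabla P_tg\|_{HS}^2\le C\,(t\lambda)^{-2/\alpha}P_t|g|^2 .
\end{equation}
If $\alpha>1$ and $h\in\mathcal C_b^\infty(\R^d)$ is $1$-Lipschitz, then the solution to the Stein equation,
\[
f_h(x)=-\int_0^\infty\big(P_{1-e^{-\alpha s}}h(e^{-s}x)-\E h(Z)\big)\,ds,
\]
satisfies $\sup_x\|\nabla^2f_h(x)\|_{HS}\le C\lambda^{-1/\alpha}$. The constants depend only on $\alpha$.
\end{thm}

By scaling, if the spherical part of the L\'evy measure has arbitrary mass and a second moment matrix at least $I$, then the Fisher information matrix and the Stein factor are bounded in terms of $\alpha$ alone. Remark \ref{rem:ID} shows that \eqref{eq:W} also holds for the infinitely divisible summands of \cite[Theorems 1.4 and 1.5]{Arras}.

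\subsection{Organization}
Section \ref{sec:prelim} introduces the random matrix $\Sigma$, gathers its properties and proves Theorem \ref{thm:stein}. Sections \ref{sec:W} and \ref{sec:TV} contain the upper bounds in Wasserstein and in total variation distance. Section \ref{sec:low} contains the lower bounds. Two linear algebra lemmas are proved in the Appendix.

\section{Notations and Preliminaries}\label{sec:prelim}
The letters $C,c$ denote positive constants which depend only on $\alpha$ and $K$. Unless otherwise stated, $H=\R^d$ and test functions belong to $\mathcal C_b^\infty$, the space of smooth functions which are bounded together with all their derivatives. We use $W_1(X,Y)=\sup|\E h(X)-\E h(Y)|$, over bounded $1$-Lipschitz $h$, and $d_{TV}(X,Y)=\sup_B|\PP(X\in B)-\PP(Y\in B)|$. For symmetric matrices, $\langle A,B\rangle=\tr AB$ and $\preceq$ is the usual order. If $0\preceq G\preceq G'$ and $\pm Q\preceq\bar Q$, then
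\begin{equation}\label{eq:mono}
\tr(GQGQ)\le\tr(G\bar QG\bar Q)\le\tr(G'\bar QG'\bar Q).
\end{equation}
Both inequalities hold because a product of two non-negative matrices has non-negative trace.

A finite signed measure $\mu$ is identified with the operator $f\mapsto\int f(\cdot+y)\mu(dy)$. In particular, $\delta_v$ is a translation and $\delta_0=I$. We write $\partial_v$ for the derivative along $v$, and
\[
\cD_\eta f(x)=\int\big(f(x+y)-f(x)-\partial_yf(x)\big)\eta(dy),\qquad \cA_r=\nu_{r,\infty}-r^{-\alpha}I .
\]
All these operators commute. For every $r>0$, the generator of $(P_t)$ is
\begin{equation}\label{eq:gen}
\cL=\cD_{\nu_{0,r}}+\cA_r-\partial_{m_r}.
\end{equation}
If $\alpha>1$, then $\cL=\cD_\nu$. Note that $\nu_{0,r}$ is dominated, with a constant depending on $\alpha$ and $r$, and that $\bar\theta\otimes\bar\theta\preceq\Lambda$. We often use the Mecke formula
\[
\E\sum_{x\in\Pi}f(x,\Pi)=\int\E f(x,\Pi+\delta_x)\,\mu(dx)
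\]
for a Poisson process $\Pi$ with intensity $\mu$, and its version for pairs of distinct points \cite[Chapter 4]{LP}.

Fix a smooth probability density $q$, supported in $[\frac14,\frac12]$, with Fisher information $J=\int q'^2/q<\infty$. Let $(\xi_i^l)_{i\ge1,\,1\le l\le4}$ be independent with density $q$. Set $\zeta_i=\sum_l\xi_i^l\in[1,2]$ and $c_\alpha=1/\E\zeta_1^\alpha$. For $t>0$, let $(b_i,\theta_i)_{i\ge1}$ be an independent Poisson process with intensity $c_\alpha t\,\alpha b^{-1-\alpha}db\,\sigma(d\theta)$, ordered so that $b_1>b_2>\cdots$. The $\theta_i$ are then independent with law $\sigma$, and independent of $(b_i)$. The points $(b_i\zeta_i,\theta_i)$ form a Poisson process with intensity $t\alpha r^{-1-\alpha}dr\,\sigma(d\theta)$. We therefore realize $Z_t$ as the almost sure limit, as $\ell\downarrow0$, of $\sum_{b_i>\ell}b_i\zeta_i\theta_i$ minus a deterministic centering. For $L\ge0$ and $\ell>0$, set
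\[
\Sigma_L=\sum_{b_i>L}b_i^2\,\theta_i\otimes\theta_i,\qquad \Sigma=\Sigma_0,\qquad M(\ell)=\sum_{b_i>\ell}\theta_i\otimes\theta_i .
\]
The series $\Sigma$ converges since $\alpha<2$. Let $\cG_L$ be generated by all the $(b_i,\theta_i)$ and by the $\xi_i^l$ with $b_i\le L$. Set $Y_0=Z_t$, and $Y_L=\sum_{b_i\zeta_i>L}b_i\zeta_i\theta_i$ for $L>0$.

\begin{lem}\label{lem:ibp}
Let $g\in\mathcal C_b^\infty$ take values in a Euclidean space and let $\Phi(x)=\E[g(x+Y_L)\mid\cG_L]$. Then, for $1\le k\le4$,
\[
\big\|(\Sigma_L^{1/2})^{\otimes k}\nabla^k\Phi(x)\big\|_{HS}^2\le J^k\,\E\big[|g(x+Y_L)|^2\mid\cG_L\big].
\]
For $k=1$ and $L=0$, the same holds, with $J'$ in place of $J$, for any larger $\sigma$-field given which the $\zeta_i$ are independent and have compactly supported Lipschitz densities with Fisher information at most $J'$.
\end{lem}

\begin{proof}
The left-hand side is the sum of $|b_{i_1}\cdots b_{i_k}\partial_{\theta_{i_1}}\cdots\partial_{\theta_{i_k}}\Phi(x)|^2$ over all indices with $b_{i_l}>L$. For such an index $i$, the operator $b_i\partial_{\theta_i}$ acts on $g(x+Y_L)$ as $\partial/\partial\xi_i^l$, for any $l$. Set $\psi_i^l=-(q'/q)(\xi_i^l)$. Integration by parts gives
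\[
b_{i_1}\cdots b_{i_k}\,\partial_{\theta_{i_1}}\cdots\partial_{\theta_{i_k}}\Phi(x)=\E\big[g(x+Y_L)\,\psi^1_{i_1}\cdots\psi^k_{i_k}\mid\cG_L\big].
\]
The products $\psi^1_{i_1}\cdots\psi^k_{i_k}$ are orthogonal, with second moment $J^k$, so Bessel's inequality applies. For the last assertion, integrate by parts in $\zeta_i$.
\end{proof}

The next lemma requires no lower bound on $\Lambda$. Set $D(u)=\sum_j\min(1,u\lambda_j)$.

\begin{lem}\label{lem:loo}
Let $M=\sum_{i\le N}\theta_i\otimes\theta_i$, where $N$ is an independent Poisson variable with mean $u$, and let $G=(I+M)^{-1}$. Then
\[
\E\tr(GM)\le D(u),\qquad \E\tr(G\Lambda)\le\frac{2D(u)}u,\qquad \E\tr(G\Lambda G\Lambda)\le\frac{16D(u)}{u^2}.
\]
\end{lem}

\begin{proof}
The first bound is Jensen's inequality for the concave function $M\mapsto\tr M(I+M)^{-1}$. Let $G^+$ be the matrix obtained from $G$ after adding a point $\theta$. With $x=\langle G\theta,\theta\rangle\le1$, we have $\langle G^+\theta,\theta\rangle=x/(1+x)\ge x/2$. The Mecke formula then gives
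\[
u\,\E\tr(G\Lambda)\le2\,\E\sum_{i\le N}\langle G\theta_i,\theta_i\rangle=2\,\E\tr(GM).
\]
Next, let $G^{++}$ be obtained after adding two points $\theta,\theta'$, and let $\Gamma$ be their Gram matrix for the form $G$. By Woodbury's formula, their Gram matrix for $G^{++}$ is $I-(I+\Gamma)^{-1}$. Hence $\langle G^{++}\theta,\theta'\rangle=\langle G\theta,\theta'\rangle/\det(I+\Gamma)$, and $\det(I+\Gamma)\le4$. Since $\tr(G\Lambda G\Lambda)=\iint\langle G\theta,\theta'\rangle^2\sigma(d\theta)\sigma(d\theta')$, the Mecke formula gives
\[
u^2\,\E\tr(G\Lambda G\Lambda)\le16\,\E\sum_{i\ne j}\langle G\theta_i,\theta_j\rangle^2\le16\,\E\tr(GM)^2\le16\,\E\tr(GM).\qedhere
\]
\end{proof}

\begin{lem}\label{lem:kac}
Assume that $\Lambda\succeq\lambda I$ with $\lambda>0$. For every $L>0$, there is an event $E_L\in\cG_L$, on which $\Sigma_L$ is invertible, such that
\[
\PP(E_L^c)\le4d\exp(-c_\alpha t\lambda L^{-\alpha}),\qquad \E\big[\mathbf 1_{E_L}\tr\Sigma_L^{-2}\big]\le Cd\,(t\lambda)^{-4/\alpha}.
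\]
Moreover, $\Sigma$ is almost surely invertible, $\E\tr\Sigma^{-2}\le Cd\,(t\lambda)^{-4/\alpha}$ and $\E\,\Sigma^{-1}\preceq C(t\lambda)^{-2/\alpha}I$.
\end{lem}

\begin{proof}
For $v\in\R^d$, set $v_0=v$, $a_i=\langle v_{i-1},\theta_i\rangle$ and $v_i=v_{i-1}-a_i\theta_i$. Since $|\theta_i|\le1$, we have $|v_i|^2\le|v_{i-1}|^2-a_i^2$, and so $\E|v_i|^2\le(1-\lambda)^i|v|^2$. Let $k(\ell)=\#\{i:b_i>\ell\}$, a Poisson variable with mean $c_\alpha t\ell^{-\alpha}$. The linear map $\Pi_\ell:v\mapsto v_{k(\ell)}$ satisfies
\begin{equation}\label{eq:kac}
\E|\Pi_\ell v|^2\le\exp(-c_\alpha t\lambda\ell^{-\alpha})\,|v|^2 .
\end{equation}
If $\langle M(\ell)v,v\rangle\le|v|^2/4$, then, by the Cauchy--Schwarz inequality,
\[
|v|^2=\sum_{i\le k(\ell)}a_i\langle\theta_i,v\rangle+\langle\Pi_\ell v,v\rangle\le\tfrac12|v|^2+|\Pi_\ell v|\,|v|,
\]
so that $|\Pi_\ell v|\ge|v|/2$. The number $\mathsf n(\ell)$ of eigenvalues of $M(\ell)$ in $[0,\frac14]$ is thus at most $4\|\Pi_\ell\|_{HS}^2$. By \eqref{eq:kac},
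\[
\E\,\mathsf n(\ell)\le4d\exp(-c_\alpha t\lambda\ell^{-\alpha}).
\]
Let $E_L=\{\mathsf n(L)=0\}$. For $\ell\ge L$, we have $\Sigma_L\succeq\ell^2M(\ell)$, so $\Sigma_L$ has at most $\mathsf n(\ell)$ eigenvalues in $[0,\ell^2/4]$. Since $x^{-2}=64\int_{2\sqrt x}^\infty\ell^{-5}d\ell$, it follows that
\[
\tr\Sigma_L^{-2}\le64\int_L^\infty\mathsf n(\ell)\,\ell^{-5}d\ell\qquad\text{on }E_L .
\]
Taking expectations proves the assertion on $\Sigma_L$. Letting $L\downarrow0$ gives the invertibility of $\Sigma$ and the bound on $\E\tr\Sigma^{-2}$. Finally, $v=\sum_ia_i\theta_i$ almost surely, and so
\[
\langle\Sigma^{-1}v,v\rangle=\sup_w\big(2\langle v,w\rangle-\langle\Sigma w,w\rangle\big)\le\sum_i\frac{a_i^2}{b_i^2}=\int_0^\infty\frac2{\ell^3}\sum_{b_i\le\ell}a_i^2\,d\ell\le\int_0^\infty\frac2{\ell^3}|\Pi_\ell v|^2d\ell .
\]
We conclude with \eqref{eq:kac}.
\end{proof}

\noindent\textit{Proof of Theorem \ref{thm:stein}}. Let $g$ be scalar and $|v|=1$. Lemma \ref{lem:ibp} and the Cauchy--Schwarz inequality give $|\partial_vP_tg|^2\le J\,\E\langle\Sigma^{-1}v,v\rangle\,P_tg^2$. Apply Lemma \ref{lem:kac}, maximize over $v$ and sum over the components of $g$ to obtain \eqref{eq:grad}. With $g=\nabla h$, this yields
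\[
\|\nabla^2f_h(x)\|_{HS}\le C\lambda^{-1/\alpha}\int_0^\infty e^{-2s}(1-e^{-\alpha s})^{-1/\alpha}ds,
\]
and the integral is finite when $\alpha>1$. $\square$

\section{Wasserstein Bounds for $\alpha$-stable Probability Measures with $\alpha\in(1,2)$}\label{sec:W}
In this section, $\alpha\in(1,2)$ and $\gamma=2-2/\alpha\in(0,1)$. It follows from \eqref{eq:rho} that $D(u)\le\rho(u)^2$, that $\rho(1)^2=\tr\Lambda$, and that
\begin{equation}\label{eq:scal}
z^{1/2}\rho(u)\le\rho(zu)\le z^{\gamma/2}\rho(u),\qquad\tilde\rho(zu)\le z^{\gamma/2}\tilde\rho(u),\qquad 0<z\le1 .
\end{equation}
Fix $n\ge1$, a time $t\in[1,n]$, and a function $h\in\mathcal C_b^\infty$ such that
\begin{equation}\label{eq:h}
|\nabla h|\le1,\qquad\|\nabla^2h\|_{\op}\le1/\rho(n).
\end{equation}
For $s>0$, $\tau\in(0,\infty]$ and a symmetric matrix $Q$, set
\[
G_s=(I+s\Sigma)^{-1},\qquad\|Q\|_s^2=\tr(G_sQG_sQ),\qquad\cN_\tau(Q)=\Big(\int_0^\tau\|Q\|_s^2\,ds\Big)^{1/2}.
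\]
These are norms in $Q$. For $Q\succeq0$, they decrease when $\Sigma$ increases, by \eqref{eq:mono}. Let $A$ be the conditional expectation of $\nabla^2h(x+Z_t)$ given one of the $\sigma$-fields of Lemma \ref{lem:ibp}, with $L=0$. That lemma, applied to $g=\nabla h$, gives $\|\Sigma^{1/2}A\|_{HS}\le C$. Hence, by Lemma \ref{lem:lyap}, whenever $\pm Q\preceq\bar Q$ and $\tau<\infty$,
\begin{equation}\label{eq:key}
|\langle A,Q\rangle|\le C\,\cN_\tau(\bar Q)+\frac{\tr(G_\tau\bar Q)}{\rho(n)} .
\end{equation}
The next lemma estimates the right-hand side. This is where the function $\rho$ appears.

\begin{lem}\label{lem:N}
We have
\begin{equation}\label{eq:NL}
\E\,\cN_1(\Lambda)^2+\E\|\Lambda\|_1^2\le C\,\frac{\rho(t)^2}{t^2},\qquad\frac{\E\tr(G_1\Lambda)}{\rho(n)}\le C\,\frac{\rho(t)}t,
\end{equation}
and, for all $r>0$,
\begin{equation}\label{eq:NW}
\E\,\cN_\infty\big(M(r)-M(2r)\big)^2\le Cr^{-2}\rho(tr^{-\alpha})^2 .
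\end{equation}
\end{lem}

\begin{proof}
We have $G_s\preceq G_s':=(I+M(s^{-1/2}))^{-1}$, and Lemma \ref{lem:loo} applies to $G_s'$ with $u=u_s:=c_\alpha ts^{\alpha/2}$. Since $1<\alpha<2$,
\[
\int_0^1\min(1,zx)\,z^{2/\alpha-3}dz\le C\min(x,x^\gamma),\qquad x\ge0 .
\]
The substitution $s=\tau z^{2/\alpha}$ and a summation over the eigenvalues therefore give
\begin{equation}\label{eq:int}
\int_0^\tau\frac{D(u_s)}{u_s^2}\,ds\le C\,\frac{\tau\,\rho(u_\tau)^2}{u_\tau^2}.
\end{equation}
With $\tau=1$, this and Lemma \ref{lem:loo} prove \eqref{eq:NL}, since $\rho(t)\le\rho(n)$.

Next, let $M'=M(r)-M(2r)$ and $\tau=(2r)^{-2}$. The mean number $u$ of terms in $M'$ is comparable to $u_\tau$ and to $tr^{-\alpha}$. For $s\le\tau$, the matrices $G'_s$ and $M'$ are independent. Hence, by \eqref{eq:mono} and Lemma \ref{lem:loo},
\[
\E\|M'\|_s^2\le u^2\,\E\tr(G_s'\Lambda G_s'\Lambda)+u\,\E\int\langle G_s'\theta,\theta\rangle^2\sigma(d\theta)\le C\,\frac{u^2D(u_s)}{u_s^2},
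\]
where we used $\langle G_s'\theta,\theta\rangle\le1$ and $u_s\le Cu$. By \eqref{eq:int}, the range $s\le\tau$ contributes at most $Cr^{-2}\rho(u)^2$. For $s>\tau$, we use $\Sigma\succeq r^2M'$ instead:
\[
\int_\tau^\infty\|M'\|_s^2\,ds\le\int_\tau^\infty\tr\big(M'^2(I+sr^2M')^{-2}\big)ds=r^{-2}\tr\big(M'(I+M'/4)^{-1}\big).
\]
By Lemma \ref{lem:loo}, the expectation is at most $4r^{-2}D(u)$.
\end{proof}

We now bound two kinds of second order operators. Those of the first kind have light tails but arbitrary directions.

\begin{prop}\label{prop:noise}
If $\pm Q\preceq\Lambda$ and if $\eta$ is $K'$-dominated, then
\[
\|\langle\nabla^2P_th,Q\rangle\|_\infty\le C\,\frac{\rho(t)}t,\qquad\|\cD_\eta P_th\|_\infty\le CK'\,\frac{\rho(t)}t .
\]
\end{prop}

\begin{proof}
The first bound follows from \eqref{eq:key}, with $\tau=1$, and from \eqref{eq:NL}. For the second one, by translation, it suffices to work at the origin. Let $\Phi(x)=\E[h(x+Z_t)\mid\cG_0]$. Decompose $x=y+z$, with
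\[
z=G_1x,\qquad y=\Sigma^{1/2}a,\qquad a=\Sigma^{1/2}G_1x .
\]
Then $|y|\le|x|$ and $|a|^2+|z|^2=\langle G_1x,x\rangle$. By \eqref{eq:h} and Lemma \ref{lem:ibp}, applied to $g=\partial_v\partial_{v'}h$,
\[
\|\partial_y^k\partial_v\partial_{v'}\Phi\|_\infty\le C|a|^k|v|\,|v'|/\rho(n),\qquad k=0,1,2 .
\]
Taylor's formula then gives
\begin{align*}
\Phi(y+z)&=\Phi(y)+\partial_z\Phi(y)+O\big(|z|^2/\rho(n)\big),\\
\partial_z\Phi(y)&=\partial_z\Phi(0)+\partial_y\partial_z\Phi(0)+O\big(|a||y||z|/\rho(n)\big),\\
\Phi(y)&=\Phi(0)+\partial_y\Phi(0)+\tfrac12\partial_y^2\Phi(0)+\tfrac16\partial_y^3\Phi(0)+O\big(|a|^2|y|^2/\rho(n)\big).
\end{align*}
Adding these, and using $|\partial_z^2\Phi|\le|z|^2/\rho(n)$, we obtain
\[
\Phi(x)-\Phi(0)-\partial_x\Phi(0)=\tfrac12\partial_x^2\Phi(0)+\tfrac16\partial_y^3\Phi(0)+O\Big(\frac{(1+|x|^2)\langle G_1x,x\rangle}{\rho(n)}\Big).
\]
Integrate against $\eta(dx)$ and take expectations. The second order term is covered by the first bound, since $\pm\int x\otimes x\,d\eta\preceq K'\Lambda$. The remainder is at most $CK'\,\E\tr(G_1\Lambda)/\rho(n)$. For the third order term, Lemma \ref{lem:ibp}, with $g=\nabla h$ and $k=2$, gives
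\[
\Big|\int\partial_y^3\Phi(0)\,d\eta\Big|\le J\,\Big\|\int a\otimes a\otimes y\,d\eta\Big\|_{HS}\le J\,\Big\|\int|x|\,a\otimes a\,d|\eta|\Big\|_{HS}\le JK'\|\Lambda\|_1 .
\]
The middle inequality follows by writing the squared norms as double integrals. The last one uses \eqref{eq:mono} and $G_1\Sigma G_1\preceq G_1$. We conclude with \eqref{eq:NL}.
\end{proof}

Operators of the second kind may have heavy tails, but they act along the rays charged by $\sigma$. Let $w(r,\theta)$ be measurable and locally Lipschitz in $r$, with
\begin{equation}\label{eq:w}
|w(r,\theta)|+r|\partial_rw(r,\theta)|\le\bar w(r),
\end{equation}
where $\bar w$ is non-increasing and integrable on $(0,\infty)$. Set
\[
\cW f(x)=\iint w(r,\theta)\,\partial_\theta^2f(x+r\theta)\,dr\,\sigma(d\theta),\qquad
\cW^vf(x)=\iint w(r,\theta)\,\partial_\theta\partial_vf(x+r\theta)\,dr\,\sigma(d\theta).
\]

\begin{prop}\label{prop:ray}
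We have
\begin{equation}\label{eq:ray1}
\|\cW P_th\|_\infty\le\frac Ct\int_0^\infty\bar w(r)\,r^{\alpha-1}\rho(tr^{-\alpha})\,dr .
\end{equation}
Moreover, if $v\otimes v\preceq\Lambda$, then
\begin{equation}\label{eq:ray2}
\|\cW P_th\|_\infty+\|\cW^vP_th\|_\infty\le C\,\frac{\rho(t)}t\int_0^\infty\bar w(r)\max(1,r^{\alpha/2-1})\,dr .
\end{equation}
\end{prop}

\begin{proof}
Let $\phi(r,\theta)=w(r,\theta)r^{1+\alpha}/(\alpha t)$. By the Mecke formula,
\[
\cW P_th(x)=\E\sum_i\phi(b_i\zeta_i,\theta_i)\,\partial_{\theta_i}^2h(x+Z_t).
\]
The weights depend on the variables in which we wish to integrate by parts, so we first replace them by random signs. By \eqref{eq:w}, for $z\in[1,2]$,
\[
|\phi(bz,\theta)|+\big|\tfrac{\partial}{\partial z}\phi(bz,\theta)\big|\le\tfrac12a(b),\qquad a(b):=C\,\bar w(b)\,b^{1+\alpha}/t .
\]
Given all the previous variables, draw independent signs $\epsilon_i$ with mean $\phi(b_i\zeta_i,\theta_i)/a(b_i)$, with the convention $0/0=0$. Let $\cG'$ be generated by the $(b_i,\theta_i,\epsilon_i)$. Given $\cG'$, the $\zeta_i$ are independent. The density of $\zeta_i$ is proportional to $q^{*4}(z)\big(1+\epsilon_i\phi(b_iz,\theta_i)/a(b_i)\big)$. The second factor lies in $[\frac12,\frac32]$ and is $\frac12$-Lipschitz, so the Fisher information is at most $C$. Therefore \eqref{eq:key} holds for $A=\E[\nabla^2h(x+Z_t)\mid\cG']$, and
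\[
\cW P_th(x)=\E\langle A,Q\rangle,\qquad Q=\sum_i\epsilon_ia(b_i)\,\theta_i\otimes\theta_i,\qquad\pm Q\preceq Q_1:=\sum_ia(b_i)\,\theta_i\otimes\theta_i .
\]
These sums converge because $a_*:=\sum_ia(b_i)$ has mean at most $C\int\bar w$. Since $\ker\Sigma\subset\ker Q_1$, we have $\tr(G_\tau Q_1)\to0$ as $\tau\to\infty$. Thus $|\cW P_th(x)|\le C\,\E\,\cN_\infty(Q_1)$. Now,
\[
Q_1\preceq\frac Ct\sum_{r\in2^{\mathbb Z}}\bar w(r)\,r^{1+\alpha}\big(M(r)-M(2r)\big),
\]
and the triangle inequality together with \eqref{eq:NW} gives
\begin{equation}\label{eq:Q1}
\E\,\cN_\infty(Q_1)\le\frac Ct\sum_{r\in2^{\mathbb Z}}\bar w(r)\,r^\alpha\rho(tr^{-\alpha})\le\frac Ct\int_0^\infty\bar w(r)\,r^{\alpha-1}\rho(tr^{-\alpha})\,dr .
\end{equation}
This proves \eqref{eq:ray1}. By \eqref{eq:scal}, $r^{\alpha-1}\rho(tr^{-\alpha})\le\max(1,r^{\alpha/2-1})\rho(t)$, which gives \eqref{eq:ray2} for $\cW$.

For $\cW^v$, replace $\theta_i\otimes\theta_i$ by $\frac12(\theta_i\otimes v+v\otimes\theta_i)$ in $Q$. Then $\pm Q\preceq Q_1+a_*\Lambda$, and we apply \eqref{eq:key} with $\tau=1$. Adding a point increases $\Sigma$, so the Mecke formula yields
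\[
\E[a_*\cN_1(\Lambda)]\le\E a_*\;\E\,\cN_1(\Lambda),\qquad\E\tr\big(G_1(Q_1+a_*\Lambda)\big)\le2\,\E a_*\;\E\tr(G_1\Lambda).
\]
We conclude with \eqref{eq:NL} and \eqref{eq:Q1}.
\end{proof}

\noindent\textit{Proof of Theorem \ref{thm:W}}. \textit{Step 1: reductions.} Project onto the span of the first $d$ vectors of an orthonormal eigenbasis of $\Lambda$. This preserves the assumptions and does not increase $\rho$, and the projected vectors converge in $L^1$ as $d\to\infty$. So we may assume that $H=\R^d$.

Let $h_0$ be bounded and $1$-Lipschitz, and let $\rho=\rho(n)$. By the theorem of Lasry and Lions \cite{LL}, the function
\[
x\mapsto\sup_z\inf_y\Big(h_0(y)+\frac{|z-y|^2}{4\rho}-\frac{|z-x|^2}{2\rho}\Big)
\]
has a $1/\rho$-Lipschitz gradient. It is $1$-Lipschitz and lies within $\rho$ of $h_0$. After mollification, we obtain a function $h$ which satisfies \eqref{eq:h} and $\|h-h_0\|_\infty\le2\rho$.

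Let $F$ be the law of $X$, let $m=\E X$, $\tilde F=F\delta_{-m}$ and $T_n=\sum_{k\le n}(X_k-m)$. Separating small and large jumps shows that $\E|Z|\le C\rho(1)\le C\rho(n)$. Since $\tilde F^nP_1-P_{n+1}=\sum_{t=1}^n\tilde F^{n-t}(\tilde F-P_1)P_t$, we get
\begin{equation}\label{eq:lind}
|\E h_0(T_n)-\E h_0(Z_n)|\le C\rho(n)+\sum_{t=1}^n\|(F-P_1\delta_m)P_th\|_\infty .
\end{equation}
Write $\mathcal T\equiv\mathcal T'$ if $\|(\mathcal T-\mathcal T')P_th\|_\infty\le C\rho(t)/t$ for all $t\in[1,n]$. This relation is preserved under multiplication by signed measures of total variation at most $C$. We compare both $F$ and $P_1\delta_m$ with $I+\partial_m+\cL$.

\textit{Step 2: the summand.} Let $\eta$ be the difference between the laws of $X$ and $R\theta$, and let $\chi(s,\theta)=\PP(R>s\mid\theta)-s^{-\alpha}$. Then $F=I+\partial_m+\cL+\cD_\eta+\mathcal R$, where
\[
\mathcal Rf(x)=\iint\chi(s,\theta)\big(\partial_\theta f(x+s\theta)-\partial_\theta f(x)\big)\,ds\,\sigma(d\theta).
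\]
By Proposition \ref{prop:noise}, $\cD_\eta\equiv0$. Extend $\varepsilon$ by the value $K$ on $(0,1)$. Then $|\chi(s,\theta)|\le\omega(s):=\varepsilon(s)s^{-\alpha}$, and $\omega$ is non-increasing. Split the integral at $\ell=t^{1/\alpha}$. Since $|\nabla h|\le1$, the range $s>\ell$ contributes to $\|\mathcal RP_th\|_\infty$ at most
\[
2\rho(1)\int_\ell^\infty\omega(s)\,ds=\frac2t\int_\ell^\infty\varepsilon(s)\,\tilde\rho(ts^{-\alpha})\,ds .
\]
The range $s\le\ell$ gives an operator $\cW$ with
\[
w(r,\theta)=\mathbf 1_{r<\ell}\int_r^\ell\chi(s,\theta)\,ds,\qquad\bar w(r)=3\cdot\mathbf 1_{r<\ell}\int_{r/2}^\ell\omega(s)\,ds .
\]
By \eqref{eq:scal}, $\int_0^{2s}r^{\alpha-1}\rho(tr^{-\alpha})dr\le Cs^\alpha\rho(ts^{-\alpha})$. So, by \eqref{eq:ray1} and Fubini's theorem, this range contributes at most $Ct^{-1}\int_0^\ell\varepsilon(s)\rho(ts^{-\alpha})ds$. Finally, $\int_0^1\rho(ts^{-\alpha})ds\le C\rho(t)$. Altogether,
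\begin{equation}\label{eq:summand}
\|(F-I-\partial_m-\cL)P_th\|_\infty\le\frac Ct\Big(\rho(t)+\int_1^\infty\varepsilon(s)\,\tilde\rho(ts^{-\alpha})\,ds\Big).
\end{equation}

\textit{Step 3: the stable law.} We show that $P_1\delta_m\equiv I+\partial_m+\cL$. Put $\cL_0=\cD_{\nu_{0,1}}$, $\cA=\cA_1$ and $v=m-m_1$. By \eqref{eq:gen}, $P_1\delta_m=e^{\cL_0}e^{\cA}\delta_v$. Since $\E[R\mid\theta]\le C$ and $|\eta|(H)\le2$, the Cauchy--Schwarz inequality gives $v\otimes v\preceq C\Lambda$. Proposition \ref{prop:noise} then shows that $\cL_0\equiv0$ and $\partial_v^2\equiv0$. Hence
\[
e^{\cL_0}=I+\int_0^1e^{s\cL_0}\cL_0\,ds\equiv I,\qquad\delta_v=I+\partial_v+\int_0^1(1-s)\,\delta_{sv}\,\partial_v^2\,ds\equiv I+\partial_v .
\]
Moreover, $\cA\partial_v=\cW^v$ with $w(r)=\min(1,r^{-\alpha})$, so $\cA\partial_v\equiv0$ by \eqref{eq:ray2}.

We claim that $\cA^2\equiv0$. Let $\pi(dr)=\mathbf 1_{r>1}\alpha r^{-1-\alpha}dr$ and $\mathcal B_r=\int\delta_{r\theta}\,\sigma(d\theta)-I$, so that $\cA=\int\mathcal B_r\,\pi(dr)$. Let $k(r)=\int_1^rs\,\pi(ds)\le C$. Then
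\[
\cA^2=2\int\mathcal B_r\int_1^r\mathcal B_s\,\pi(ds)\,\pi(dr)=2\int\mathcal B_r\,\cD_{\nu_{1,r}}\,\pi(dr)+2\int k(r)\,\mathcal B_r\,\partial_{\bar\theta}\,\pi(dr).
\]
By Taylor's formula, $\cD_{\nu_{1,r}}$ is an operator $\cW$ with $\bar w(s)=C\min(1,s^{1-\alpha})\mathbf 1_{s\le r}$. By \eqref{eq:ray2}, $\|\cD_{\nu_{1,r}}P_th\|_\infty\le Cr^{2-\alpha}\rho(t)/t$. Now $\mathcal B_r$ has total variation at most $2$, and $\int r^{2-\alpha}\pi(dr)<\infty$ because $\alpha>1$. So the first integral is $\equiv0$. The second one is $\cW^{\bar\theta}$ with $w(s)=\int_s^\infty k\,d\pi$ and $\bar w(s)=C\min(1,s^{-\alpha})$, so it is also $\equiv0$. This proves the claim.

Since $e^{\cA}-I-\cA$ is the product of $\cA^2$ and a measure of total variation at most $C$, we conclude that
\[
P_1\delta_m\equiv(I+\cA)(I+\partial_v)\equiv I+\cA+\partial_v=I+\partial_m+\cL-\cL_0\equiv I+\partial_m+\cL .
\]

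\textit{Step 4: conclusion.} By Step 3, the $t$-th term in \eqref{eq:lind} is bounded by the right-hand side of \eqref{eq:summand}. By \eqref{eq:scal}, this is at most
\[
\frac Ct\Big(\frac tn\Big)^{\gamma/2}\Big(\rho(n)+\int_1^\infty\varepsilon(s)\,\tilde\rho(ns^{-\alpha})\,ds\Big).
\]
Sum over $t\le n$, take the supremum over $h_0$, and divide by $n^{1/\alpha}$. $\square$

\medskip
\noindent\textit{Proof of Corollary \ref{cor:W}}. By \eqref{eq:scal}, $\tilde\rho(nr^{-\alpha})\le r^{1-\alpha}\rho(n)$ for $r\ge1$, which gives the first assertion. Next, $\rho(n)^2\le\min(n,n^\gamma\tr\Lambda^\gamma)$, and $\tr\Lambda^\gamma\le d^{1-\gamma}$ in $\R^d$, with equality in both when $\Lambda=I/d$. Finally, $n^{-\gamma}\rho(n)^2$ increases to $\tr\Lambda^\gamma$. Thus (i) and (ii) follow from Theorems \ref{thm:W} and \ref{thm:Wlow}. $\square$

\begin{rem}\label{rem:ID}
Inequality \eqref{eq:W} also holds when $F$ is centered and infinitely divisible, without Gaussian part, with L\'evy measure the image of $k(r)r^{-1}dr\,\sigma(d\theta)$, provided that
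\[
\int_0^1rk(r)\,dr\le K,\qquad\Big|r^\alpha\int_r^\infty\frac{k(s)}s\,ds-1\Big|\le\varepsilon(r),\quad r\ge1 .
\]
Indeed, if $F=e^{\cL'}$, then $F-P_1=\int_0^1e^{s\cL'}P_{1-s}(\cL'-\cL)\,ds$. The jumps with $r\le1$ contribute to $\cL'-\cL$ an operator $\cD_\eta$ with $\eta$ dominated. The others contribute an operator $\mathcal R$ with $|\chi|\le\omega$. So Steps 1, 2 and 4 apply. After a change of scale, this covers the initial laws of \cite[Theorems 1.4 and 1.5]{Arras}.
\end{rem}

\section{Total Variation Bounds for Strictly Stable Probability Measures}\label{sec:TV}
In this section, $\alpha\in(0,2)$ and $\Lambda=\kappa^{-1}I$, so that $\kappa\ge d$ and $|\bar\theta|^2\le1/\kappa$. For an operator $\mathcal T$, let $\|\mathcal T\|$ be the supremum of $\|\mathcal Tg\|_\infty$ over $g\in\mathcal C_b^\infty$ with $|g|\le1$. For a signed measure, this is its total variation. Set
\[
\beta(t)=\sqrt d\,(\kappa/t)^{2/\alpha-1}+\kappa/t .
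\]
By Theorem \ref{thm:stein},
\begin{equation}\label{eq:dv}
\|\partial_vP_t\|\le C|v|(\kappa/t)^{1/\alpha}.
\end{equation}

\begin{lem}\label{lem:TVnoise}
Let $|g|\le1$ and let $\Phi$ be as in Lemma \ref{lem:ibp}. Assume that $\Sigma_L$ is invertible and set $\chi=\|\Sigma_L^{-1}\|_{HS}$. If $\eta$ is $K'$-dominated, then
\[
\|\partial_v\Phi\|_\infty\le C|v|\chi^{1/2},\qquad\|\cD_\eta\Phi\|_\infty\le CK'\kappa^{-1}(\chi+\chi^2).
\]
\end{lem}

\begin{proof}
The first bound is immediate from Lemma \ref{lem:ibp}. Let $a=\Sigma_L^{-1/2}x$. By Taylor's formula and Lemma \ref{lem:ibp}, with $k=2,3,4$,
\[
\|\cD_\eta\Phi\|_\infty\le C\Big(\Big\|\int a^{\otimes2}d|\eta|\Big\|_{HS}+\Big\|\int a^{\otimes3}d\eta\Big\|_{HS}+\int|a|^4d|\eta|\Big).
\]
The middle term is at most $\|\int|a|\,a^{\otimes2}d|\eta|\|_{HS}$. Since $|a|\le1+|a|^2$, it is at most the sum of the other two. The first term is at most $K'\chi/\kappa$. The last one is at most $K'\chi^2/\kappa$, because $|a|^4\le|x|^2\langle\Sigma_L^{-2}x,x\rangle$.
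\end{proof}

\begin{prop}\label{prop:L}
For all $t>0$, $\|\cL P_t\|\le C\sqrt\kappa/t$.
\end{prop}

\begin{proof}
Use \eqref{eq:gen} with $r=(t/\kappa)^{1/\alpha}$, and let $|g|\le1$. By \eqref{eq:dv}, $\|\partial_{m_r}P_t\|\le Cr^{-\alpha}\kappa^{-1/2}=C\sqrt\kappa/t$. The number $N$ of points with $b_i\zeta_i>r$ is Poisson with mean $\kappa$. By the Mecke formula,
\[
|\cA_rP_tg(x)|=t^{-1}\big|\E[g(x+Z_t)(N-\kappa)]\big|\le\sqrt\kappa/t .
\]
Finally, $\cD_{\nu_{0,r}}f(x)=\iint w(s)\,\partial_\theta^2f(x+s\theta)\,ds\,\sigma(d\theta)$, where $0\le w(s)\le rs^{-\alpha}\mathbf 1_{s<r}$ and $\int w\le Cr^{2-\alpha}$. Write $Z_t$ as the sum of two independent copies of $Z_{t/2}$. Let $(s_i,\theta_i')$ be the jumps of the first copy $Z'$, and let $\Sigma$ be the matrix attached to the second one. By the Mecke formula,
\[
\cD_{\nu_{0,r}}P_tg(x)=\E\big\langle\nabla^2P_{t/2}g(x+Z'),Q\big\rangle,\qquad Q=\frac2{\alpha t}\sum_iw(s_i)\,s_i^{1+\alpha}\,\theta_i'\otimes\theta_i',
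\]
and
\[
\E Q^2\preceq C\big(r^{4-2\alpha}\Lambda^2+t^{-1}r^{4-\alpha}\Lambda\big)\preceq Cr^4t^{-2}I .
\]
The matrices $Q$ and $\Sigma$ are independent. By Lemmas \ref{lem:ibp} and \ref{lem:kac},
\[
\|\cD_{\nu_{0,r}}P_t\|\le J\,\E\|\Sigma^{-1/2}Q\Sigma^{-1/2}\|_{HS}\le J\big(\E\tr\Sigma^{-2}Q^2\big)^{1/2}\le C\sqrt d/t.\qedhere
\]
\end{proof}

\noindent\textit{Proof of \eqref{eq:TV}}. Let $F$ be the law of $X$, let $\tilde F=F\delta_{-m}$ and $\Delta_n=\|\tilde F^n-P_n\|=2d_{TV}(S_n,Z)$. Note that $|m|^2\le C/\kappa$.

\textit{Step 1: a smoothed estimate.} We show that, if $\beta(t)\le1$, then
\begin{equation}\label{eq:one}
\|(\tilde F-P_1)P_t\|\le C\beta(t)/t .
\end{equation}
By \eqref{eq:gen}, $F-I-\partial_m-\cL=\cD_\eta$, where $\eta=F_0-\nu_{0,r_0}$ is $C$-dominated. Lemmas \ref{lem:TVnoise} and \ref{lem:kac} give
\[
\|\cD_\eta P_t\|\le\frac C\kappa\Big(\sqrt d\,(\kappa/t)^{2/\alpha}+d\,(\kappa/t)^{4/\alpha}\Big)\le\frac{C\beta(t)}t .
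\]
On the other hand,
\[
P_1\delta_m-I-\partial_m-\cL=\int_0^1(1-s)\,P_s\delta_{sm}(\cL+\partial_m)^2\,ds .
\]
By Proposition \ref{prop:L} and \eqref{eq:dv}, $\|(\cL+\partial_m)^2P_t\|\le\|(\cL+\partial_m)P_{t/2}\|^2\le C\beta(t)/t$. This proves \eqref{eq:one}.

\textit{Step 2: a qualitative estimate.} We show that $\Delta_n$ is small when $\beta(n)$ is small, uniformly in $d$ and $\sigma$. Assume that $\beta(n)\le1$. Fix $L\ge\max(r_0,2^{1/\alpha})$ and $B\ge1$, and set $p=L^{-\alpha}$. Write $F=\nu_{L,\infty}+(1-p)F_L$. Let $(V_k)$ be independent with law $F_L$ and mean $v$. Then $(1-p)v=m-m_L$ and $|v|^2\le C_L/\kappa$, and the law of $V_1-v$ is $C_L$-dominated.

Use the construction of Section \ref{sec:prelim} with $t=n$, independently of $(V_k)$. The number $N$ of terms in $Y_L$ is $\cG_L$-measurable, and it is Poisson with mean $np$. This law lies within total variation distance $p$ of the binomial law with parameters $(n,p)$ \cite{BH}. Hence $\sum_{k\le n}(X_k-m)$ lies within total variation distance $p$ of
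\[
Y_L-nm_L+\sum_{k\le(n-N)^+}(V_k-v)+\big((n-N)^+-n(1-p)\big)v .
\]
Also, $Z_n$ has the law of $Y_L-nm_L+W$, where $W$ is independent of the rest and has law $\exp(n\cD_{\nu_{0,L}})$. We compare both vectors with $Y_L-nm_L$, conditionally on $\cG_L$.

Let $E$ be the event on which $\Sigma_L$ is invertible and $\chi\le B\sqrt d\,(\kappa/n)^{2/\alpha}$. By Lemma \ref{lem:kac} and Markov's inequality,
\[
\PP(E^c)\le CB^{-2}+4d\,e^{-c_\alpha pn/\kappa}\le CB^{-2}+C_L\beta(n)^2 .
\]
On $E$, we have $\chi\le n\chi/\kappa\le B\beta(n)$. By Lemma \ref{lem:TVnoise}, removing $W$, or removing the terms $V_k-v$ one by one, changes the conditional expectation of a test function $|g|\le1$ by at most
\[
C_L\,\frac n\kappa\,(\chi+\chi^2)\le C_{L,B}\,\beta(n).
\]
Removing the last shift changes it by at most $C|N-np|\,|v|\,\chi^{1/2}$. Since $\E|N-np|\le\sqrt n$, the mean of this quantity on $E$ is at most $C_{L,B}\sqrt{\beta(n)}$. Altogether,
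\begin{equation}\label{eq:qual}
\Delta_n\le2L^{-\alpha}+CB^{-2}+C_{L,B}\sqrt{\beta(n)} .
\end{equation}

\textit{Step 3: induction.} For $n\ge2$, let $n_1=\lfloor n/2\rfloor$ and $n_2=\lceil n/2\rceil$. There is $C_1=C_1(\alpha)\ge1$ such that $\beta(n_2)\le\beta(n_1)\le C_1\beta(n)$. Choosing $L$ and $B$ large in \eqref{eq:qual}, we find $\beta_0\in(0,1)$, depending only on $\alpha$ and $K$, such that $\Delta_k\le1/(2C_1)$ whenever $\beta(k)\le\beta_0$. We prove by induction that $\Delta_n\le C_2\beta(n)$.

If $\beta(n)>\beta_0/C_1$, this holds as soon as $C_2\ge2C_1/\beta_0$. Otherwise, $n\ge2$ and $\beta(n_2)\le\beta(n_1)\le\beta_0$. We use the identity
\[
\tilde F^n-P_n=(\tilde F^{n_1}-P_{n_1})(\tilde F^{n_2}-P_{n_2})+P_{n_1}(\tilde F^{n_2}-P_{n_2})+P_{n_2}(\tilde F^{n_1}-P_{n_1}).
\]
By telescoping and \eqref{eq:one}, the last two terms have norm at most $C\beta(n)$. Therefore
\[
\Delta_n\le\frac{\Delta_{n_1}}{2C_1}+C\beta(n)\le\Big(\frac{C_2}2+C\Big)\beta(n),
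\]
and the induction closes if $C_2\ge2C$. $\square$

\section{Lower Bounds}\label{sec:low}
In this section, $\sigma=\frac12\sum_j\lambda_j(\delta_{e_j}+\delta_{-e_j})$ and $X=R\theta$, where $R$ is independent of $\theta$ and $\PP(R>r)=r^{-\alpha}$ for $r\ge1$. Let $T=\sum_{k\le n}X_k$. Its coordinates are denoted by $T_j$, and those of $Z_n$ by $Z_{n,j}$. The latter are independent. Let $N_j$ be the number of summands with direction $\pm e_j$. We have
\[
1-\E\cos(yR)=ay^\alpha-u(y),\qquad a=\int_0^\infty\frac{1-\cos r}{r^{1+\alpha}}\,\alpha\,dr,\qquad u(y)=\int_0^1\frac{1-\cos yr}{r^{1+\alpha}}\,\alpha\,dr,
\]
and $u(y)\asymp y^2$ on bounded intervals. Set $y_j=(n\lambda_j)^{-1/\alpha}$ and $z_j=a-n\lambda_ju(y_j)\in[0,a]$. Then
\[
\E\cos(y_jT_j)=(1-z_j/n)^n=e^{-z_j}+O(1/n),\qquad\E\cos(y_jZ_{n,j})=e^{-a}.
\]
Consequently, for any fixed $c_0>0$ and whenever $n\lambda_j\ge c_0$,
\begin{equation}\label{eq:cos}
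\E\cos(y_jT_j)-\E\cos(y_jZ_{n,j})\ge c\,(n\lambda_j)^{1-2/\alpha}-C/n,
\end{equation}
where $c$ depends on $\alpha$ and $c_0$.

\medskip
\noindent\textit{Proof of Theorem \ref{thm:Wlow}}. We have to show that $W_1(T,Z_n)\ge c\rho(n)$. Let $c_0\in(0,1)$, to be chosen in terms of $\alpha$. Let $I_1=\{j:n\lambda_j>c_0\}$, a finite set, and let $I_2$ be its complement. Then $\rho(n)\le\rho_1+\rho_2$, where
\[
\rho_1^2=\sum_{j\in I_1}(n\lambda_j)^{2-2/\alpha},\qquad\rho_2^2=\sum_{j\in I_2}n\lambda_j .
\]
Since $(n\lambda_j)^{1-2/\alpha}\ge n^{1-2/\alpha}$ and $\alpha>1$, the term $C/n$ in \eqref{eq:cos} can be absorbed for $n\ge n_0$. The function $\sum_{j\in I_1}a_jy_j^{-1}\cos(y_jx_j)$ is $1$-Lipschitz if $\sum a_j^2\le1$. Optimizing over $(a_j)$ gives $W_1(T,Z_n)\ge c\rho_1$. If $\rho_2<1$, then $I_1$ is not empty, so $\rho_2\le C\rho_1$ and we are done.

Assume that $\rho_2\ge1$. Consider the $1$-Lipschitz function
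\[
h(x)=\Big(\sum_{j\in I_2}\phi(x_j)^2\Big)^{1/2},\qquad\phi(s)=\min\{|s|,(1-|s|)^+\}.
\]
If $N_j\le1$, then $\phi(T_j)=0$. Since $\PP(N_j\ge2)\le(n\lambda_j)^2$, we get $\E h(T)\le\sqrt{c_0}\,\rho_2$.

On the other hand, $Z_{n,j}$ is a fixed symmetric stable variable multiplied by $(n\lambda_j)^{1/\alpha}$. By the tail asymptotics and the positivity of its density, $\PP(\frac14\le|Z_{n,j}|\le\frac34)\ge c_1n\lambda_j$ whenever $n\lambda_j\le1$, with $c_1=c_1(\alpha)>0$. The number $B$ of indices $j\in I_2$ for which this event occurs is a sum of independent Bernoulli variables, with mean $b\ge c_1\rho_2^2$. By H\"older's inequality,
\[
\E h(Z_n)\ge\tfrac14\,\E\sqrt B\ge\frac{(\E B)^{3/2}}{4(\E B^2)^{1/2}}\ge\frac b{4\sqrt{1+b}}\ge c_2\rho_2,
\]
where $c_2$ does not depend on $c_0$. Choosing $\sqrt{c_0}\le c_2/2$ gives $W_1(T,Z_n)\ge c_2\rho_2/2$. $\square$

\medskip
\noindent\textit{Proof of \eqref{eq:TVlow}}. Here $\lambda_j=1/d$, and we drop the index $j$ in $y_j$ and $z_j$. Let $C_0$ be a large constant, depending on $\alpha$. If $n\le C_0d$, then $\PP(T_1=0)\ge(1-1/d)^n\ge4^{-C_0}$, whereas $Z_{n,1}$ has a density. So assume that $n>C_0d$. Then $z\ge a/2$, and $\varphi:=\E\cos(yR)=1-zd/n$ lies in $[\frac12,1]$. Set $\mu=(1-z/n)^n$ and $\Delta=\mu-e^{-a}$. For $\tau\in(0,1]$, let
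\[
f(x)=\prod_{j=1}^d\Big(1+\frac{i\tau}{\sqrt d}\big(\cos(yx_j)-\mu\big)\Big).
\]
Then $|f|\le e^2$. If $\tau\sqrt d\,|\Delta|\le1$, independence gives
\begin{equation}\label{eq:fZ}
\E f(Z_n)=\Big(1-\frac{i\tau\Delta}{\sqrt d}\Big)^d=1-i\tau\sqrt d\,\Delta+O(\tau^2d\Delta^2).
\end{equation}
Given $(N_j)$, the coordinates of $T$ are independent. Thus $\E f(T)=\E g(\tau)$, where
\[
g(\tau)=\prod_j(1+i\tau w_j),\qquad w_j=d^{-1/2}(\varphi^{N_j}-\mu),\qquad\E w_j=0 .
\]
Let $U=\sum_jw_j$ and $V=\sum_jw_j^2\le1$. On $[0,1]$, we have $|g|\le e$, and the first three derivatives of $\log g$ are bounded in modulus by $|U|+V$, $V$ and $2V^{3/2}$. Hence $|g'''|\le C(|U|^3+V^{3/2})$.

Changing the direction of one summand changes $U$ by at most $2a\sqrt d/n$. The bounded differences inequality therefore gives $\E|U|^3\le C(d/n)^{3/2}$. Since $k\mapsto\varphi^k$ is $(ad/n)$-Lipschitz,
\[
\E V^{3/2}\le\E|\varphi^{N_1}-\mu|^3\le C(d/n)^3\,\E|N_1-n/d|^3\le C(d/n)^{3/2}.
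\]
Taylor's formula now yields
\begin{equation}\label{eq:fT}
\E f(T)=1+\tau^2\Theta+O\big(\tau^3(d/n)^{3/2}\big),
\end{equation}
where, since $d\ge2$,
\[
\Theta=-\sum_{j<k}\E w_jw_k=\frac{d-1}2\Big(\big(1-\tfrac zn\big)^{2n}-\big(1-\tfrac{2z}n\big)^n\Big)\ge c\,\frac dn .
\]
The leading term in \eqref{eq:fT} is real, and the one in \eqref{eq:fZ} is imaginary, so they cannot cancel. Take $\tau=\min\{1,c_3/(\sqrt d\,|\Delta|)\}$, with $c_3$ small. If $C_0$ is large enough, both remainders are absorbed, and
\[
2e^2\,d_{TV}(T,Z_n)\ge|\E f(T)-\E f(Z_n)|\ge c\big(\tau^2d/n+\tau\sqrt d\,|\Delta|\big).
\]
If $\tau<1$, the right-hand side is at least $cc_3$. If $\tau=1$, we conclude by \eqref{eq:cos}, which gives $\sqrt d\,(d/n)^{2/\alpha-1}\le C(\sqrt d\,|\Delta|+d/n)$. $\square$

\section{Appendix}
\begin{lem}\label{lem:lyap}
Let $A,Q,\bar Q,\Sigma$ be symmetric matrices with $\Sigma\succeq0$ and $\pm Q\preceq\bar Q$. Let $G_s=(I+s\Sigma)^{-1}$. Then, for all $\tau\in(0,\infty)$,
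\[
|\langle A,Q\rangle|\le\|\Sigma^{1/2}A\|_{HS}\Big(\int_0^\tau\tr(G_s\bar QG_s\bar Q)\,ds\Big)^{1/2}+\|A\|_{\op}\tr(G_\tau\bar Q).
\]
\end{lem}

\begin{proof}
Let $\Gamma=\Sigma+\tau^{-1}I$ and $B=2\int_0^\infty e^{-s\Gamma}Qe^{-s\Gamma}ds$, so that $\Gamma B+B\Gamma=2Q$. Then
\[
\langle A,Q\rangle=\tr(AB\Sigma)+\tau^{-1}\tr(AB).
\]
Define $\bar B$ from $\bar Q$ in the same way. Since $\pm B\preceq\bar B$, the trace norm of $B$ is at most $\tr\bar B=\tr(\Gamma^{-1}\bar Q)=\tau\tr(G_\tau\bar Q)$. This bounds the second term. The first one is at most $\|\Sigma^{1/2}A\|_{HS}(\tr B\Gamma B)^{1/2}$. In an eigenbasis of $\Gamma$, with eigenvalues $g_j$, the inequality of arithmetic and geometric means gives
\[
\tr B\Gamma B=\sum_{j,k}\frac{2Q_{jk}^2}{g_j+g_k}\le\sum_{j,k}\int_0^\infty\frac{Q_{jk}^2\,dz}{(g_j+z)(g_k+z)}=\int_0^\tau\tr(G_sQG_sQ)\,ds,
\]
where $s=1/(z+\tau^{-1})$. We conclude with \eqref{eq:mono}.
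\end{proof}

The last lemma is a form of Lewis's theorem \cite{Lewis}. It is used only to interpret Theorem \ref{thm:TV}.

\begin{lem}\label{lem:lewis}
If $H=\R^d$ and $\Lambda$ is invertible, then there is an invertible matrix $A$ such that the L\'evy measure of $AZ$ is associated with a probability measure on the unit sphere whose second moment matrix is $I/d$.
\end{lem}

\begin{proof}
The function $A\mapsto\int|A\theta|^\alpha\sigma(d\theta)$ is at least $\|A\|_{\op}^\alpha\inf_{|e|=1}\int|\langle e,\theta\rangle|^\alpha\sigma(d\theta)$. It therefore attains its minimum on $\{\det A=1\}$. Differentiating along $e^{sB}A$, with $\tr B=0$, shows that $\int|A\theta|^{\alpha-2}A\theta\otimes A\theta\,\sigma(d\theta)$ is a multiple of $I$ at a minimizer. This is the second moment matrix of the image of $|A\theta|^\alpha\sigma(d\theta)$ under $\theta\mapsto A\theta/|A\theta|$, which is the spectral measure of $AZ$. Multiplying $A$ by a scalar normalizes its mass.
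\end{proof}

\end{document}
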